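\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\def\tpl{{| \mskip -1.5mu | \mskip -1.5mu |}}
\newcommand{\vertiii}[1]{{\tpl #1 \tpl}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Stability of ergodicity]{Stability of ergodicity for strongly
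interacting dissipative quantum chains and planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ergodicity criterion of Bertini, De Sole, Posta and Presilla applies
to weak perturbations of independent reversible qudits. We replace the
independent qudits by an arbitrary translation covariant Lindblad
dynamics of finite range on $\bb Z$ or $\bb Z^2$, or by independent
copies of such a dynamics stacked in $\bb Z^d$. The only further
assumption is that it relaxes exponentially on cubes, in the completely
bounded norm and with a polynomial prefactor. Every sufficiently small
finite range perturbation then has a unique stationary state, which
attracts local observables exponentially fast and has exponentially
decaying correlations. Reversibility, monotonicity, positivity of the
rates and Dobrushin type conditions are not needed, and the result
appears to be new for classical particle systems as well. Translation
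covariance of the unperturbed dynamics cannot be dropped. The proof uses
the chain rule for the entropy to show that the dynamics erodes the
support of observables from one side.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:1}

The Markovian evolution of an open quantum lattice system is generated
by a sum $\mc L=\sum_x L_x$ of local Lindblad generators. On an infinite
lattice it may have several stationary states. A basic problem is to
locate the uniqueness regime, and to decide whether a dynamics in this
regime stays there when all the $L_x$ are slightly modified.

Bertini, De Sole, Posta and Presilla \cite[Thm.~2.3]{BDPP} prove
uniqueness, exponential convergence and decay of correlations for weak
perturbations of independent qudits, each of which is reversible and has
a spectral gap. Following the classical argument of \cite[Ch.~I]{Li},
they show that a seminorm measuring the total oscillation of an
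observable is contracted. Weakly coupled qudits are also treated in
\cite{CDS}. Contraction of oscillation seminorms or of Wasserstein
distances underlies \cite{MZ} and the recent work on quantum Gibbs
samplers \cite{BLMT,RF,RFA,SMBB}.

One would like to assume nothing about the unperturbed dynamics except
that it relaxes fast. Under a hypothesis of this kind, Cubitt, Lucia,
Michalakis and P\'erez-Garc\'ia \cite{CLMP} prove that a small
perturbation changes local expectations by a small amount, uniformly in
time. This leaves open whether the perturbed dynamics is ergodic. The
stability of the global mixing time of finite systems is studied in
\cite{MRSCT}, which gives counterexamples as well as sufficient
conditions for several classes of generators, and it is shown to be
undecidable in \cite{Lin}. For classical systems in infinite volume,
stability of exponential ergodicity is known under structural
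assumptions. Holley \cite{Ho} treats attractive perturbations of
attractive spin systems. Crawford and De Roeck \cite{CD} remove the
attractivity of the perturbation, but need that of the unperturbed
system. B\'erard \cite{Be} treats one-dimensional probabilistic cellular
automata with positive rates and proposes continuous time as an
extension.

We show that in dimensions one and two translation covariance is the
only structure needed. Suppose that a translation covariant dynamics of
finite range forgets the state of a cube of side $k$ at an exponential
rate, with a prefactor polynomial in $k$. Then all nearby generators,
translation covariant or not, are exponentially ergodic. The same holds
on $\bb Z^d$, for every $d$, when the unperturbed system consists of
independent chains or planes. The independent qudits of \cite{BDPP} are
the simplest instance. The hypothesis is used only at one time and on
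one cube, so we also obtain a finite size criterion. The theorem covers
dynamics that never contract the oscillation seminorm, see
Section~\ref{s:pair}.

The proof has two parts. Once the dynamics has forgotten the state of a
window, the mutual information between the window and its exterior obeys
an area law. We remove small blocks from the window one at a time, each
well outside the convex hull of the previous ones. In dimensions one and
two the number of blocks can be made much larger than the area, so by
the chain rule some removal loses almost no information. Translation
covariance makes this one step available at every site. It says that an
observable which does not depend on a certain set of sites on one side
of $z$ soon ceases to depend on $z$. This gives a linear inequality for
the oscillations, as in \cite{BDPP,Li}. Its kernel may be very large in
$\ell_1$, but it contracts a norm with a one-sided exponential weight.

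Several ingredients are borrowed. Finding a small conditional mutual
information by the chain rule is a standard device, see e.g.\ \cite{BH}.
The bound by weak monotonicity that holds for all extensions of a given
state is that of \cite{Kim,SKK}. Area laws are derived from rapid mixing
in \cite{BCLMP}. Entropy and surface-to-volume estimates are used to
prove ergodicity of classical systems in \cite{MT}, and erosion as a
source of stability goes back to Toom \cite{To}.

The natural full statement is that the same holds for every translation
covariant dynamics on $\bb Z^d$. We neither prove nor disprove it for
$d\ge3$; Remark~\ref{r:three} shows where the argument stops. Moreover,
for a perturbation of size $\epsilon$ our prefactor is polynomial only
for cubes of side up to a power of $1/\epsilon$. Finally, unlike
\cite{BDPP}, we consider neither infinite range nor fermions, and our
threshold is not meant for numerical use.

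\bigskip
\noindent
{\bf Frequently used notation}

\smallskip
\noindent
\begin{tabular}{ll}
$\Lambda_k$, $\Pi_k$ & cube of radius $k$ in $\bb Z^d$, and in the layer $\Pi$\\
$\bb E_X$, $D_X$ & normalized partial trace over $X$, and $\id-\bb E_X$\\
$\delta_x$, $\vertiii{\cdot}$, $\osc$ & oscillation seminorms \eqref{e:osc}\\
$\mathfrak L$ & generators of range $R$ and strength $J$\\
$\psi(k,t)$ & memory of the unperturbed dynamics \eqref{e:psi}\\
$N$, $r$, $m$, $n$ & scales used in the proofs \eqref{e:scales}
\end{tabular}

\section{Interacting layers: results}
\label{s:2}

\subsection{Qudits and local generators}

Fix integers $d\ge1$, $q\ge2$, $R\ge1$ and a real $J\ge1$. Distances in
$\bb Z^d$ refer to the supremum norm $|\cdot|$, and
$\Lambda_k:=\{x\colon|x|\le k\}$. For finite $X\subset\bb Z^d$ let
$\mc A_X$ be the algebra of operators on $(\bb C^q)^{\otimes X}$. For
infinite $X$ it is the norm closure of the union of the algebras of its
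finite subsets, and $\mc A:=\mc A_{\bb Z^d}$. Let
$\bb E_X\colon\mc A\to\mc A_{X^c}$ be the normalized partial trace over
$X$, and $D_X:=\id-\bb E_X$. Set
\begin{equation}\label{e:osc}
\delta_x(f):=\|D_{\{x\}}f\|,\qquad
\vertiii f:=\sum_x\delta_x(f),\qquad
\osc(f):=\inf_{c\in\bb C}\|f-c\ind\|.
\end{equation}
The seminorm $\vertiii{\cdot}$ is equivalent to the one in \cite{BDPP}.
By telescoping,
\begin{equation}\label{e:tel}
\|D_Xf\|\le\sum_{x\in X}\delta_x(f),\qquad \osc(f)\le\vertiii f .
\end{equation}

Let $\mathfrak L$ be the set of families $\mc L=\{L_x\}_{x\in\bb Z^d}$
in which $L_x$ is a Lindblad generator on $\mc A_{x+\Lambda_R}$, in the
Heisenberg picture, with completely bounded norm $\|L_x\|_\cb\le J$.
We write
\[
\|\mc L-\mc L'\|:=\sup_x\|L_x-L'_x\|_\cb .
\]
This distance is small when the local Hamiltonians and the jump
operators are uniformly close. For $\mc L\in\mathfrak L$ the finite
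volume semigroups $\exp(t\sum_{x\in\Lambda_k}L_x)$ converge strongly, as
$k\to\infty$, to a semigroup $(\mc P_t)_{t\ge0}$ of unital completely
positive maps on $\mc A$ \cite{NVZ}. A state $\pi$ is \emph{stationary}
if $\pi\circ\mc P_t=\pi$ for all $t$. By compactness there is at least
one.

\subsection{Unperturbed dynamics}

Let $1\le\nu\le d$, $\Pi:=\bb Z^\nu\times\{0\}\subset\bb Z^d$ and
$\Pi_k:=\Pi\cap\Lambda_k$. We call $\mc L_0=\{L_x^0\}\in\mathfrak L$
\emph{$\nu$-layered} if $L_x^0$ is the translate of $L_0^0$ by $x$ and
$L_0^0$ acts only on the qudits in $\Pi_R$. Its semigroup $(\mc P_t^0)$
then evolves the translates of $\Pi$ independently. For $\nu=d$ this is
just translation covariance.

The memory retained at time $t$ by a cube of the layer is
\begin{equation}\label{e:psi}
\psi(k,t):=\inf_\sigma
\big\|\big(\mc P_t^0-\sigma(\cdot)\ind\big)\big|_{\mc A_{\Pi_k}}\big\|_\cb ,
\end{equation}
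where $\sigma$ runs over the states on $\mc A_{\Pi_k}$. Our hypothesis
is that, for some $C_0,\gamma>0$ and $a\ge0$,
\begin{equation}\label{e:hyp}
\psi(k,t)\le C_0(1+k)^ae^{-\gamma t},\qquad k,t\ge0 .
\end{equation}
Independent qudits satisfy \eqref{e:hyp} with $\nu=a=1$ as soon as the
one-qudit semigroup converges to a unique state, faithful or not.
Indeed, in finite dimension the convergence is exponential in every
norm, and errors in the completely bounded norm add up under tensor
products. For classical systems, \eqref{e:hyp} follows from the
corresponding bound in total variation, see Section~\ref{s:cl}.

\subsection{Main results}

Throughout, $p:=4d+12$.

\begin{theorem}\label{t:1}
Let $\mc L_0\in\mathfrak L$ be $\nu$-layered with $\nu\le2$, and assume
\eqref{e:hyp}. Set
\[
\alpha:=\frac1{(d+1)p},\qquad \gamma':=\frac{\gamma}{16(a+2)p}.
\]
There are $\epsilon_0,C,\zeta>0$ such that, for each
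$\epsilon\in(0,\epsilon_0]$ and each $\mc L\in\mathfrak L$ with
$\|\mc L-\mc L_0\|\le\epsilon$,
\begin{enumerate}[(i)]
\item the semigroup $(\mc P_t)_{t\ge0}$ has a unique stationary state $\pi$;
\item if $f$ is supported in a translate of $\Lambda_k$ and $t\ge0$, then
\[
\|\mc P_tf-\pi(f)\ind\|\le
C(1+k)^{a+d}\,e^{\epsilon^\alpha k}\,e^{-\gamma't}\,\|f\|;
\]
\item if $f_1,f_2$ are supported in translates $X_1,X_2$ of $\Lambda_k$, then
\[
|\pi(f_1f_2)-\pi(f_1)\pi(f_2)|\le
C(1+k)^{a+d}\,e^{\epsilon^\alpha k}\,e^{-\zeta\dist(X_1,X_2)}\,\|f_1\|\,\|f_2\|.
\]
\end{enumerate}
\end{theorem}

Thus for $d\le2$ every translation covariant generator satisfying
\eqref{e:hyp} is an interior point of the uniqueness regime. The
perturbation may couple different layers and may vary from site to site.
Theorem~\ref{t:1} is deduced from the following finite size criterion.

\begin{theorem}\label{t:2}
There are $N_0$ and $C$, depending only on $d,q,R,J$, with the following
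property. Let $\mc L_0\in\mathfrak L$ be $\nu$-layered with $\nu\le2$.
Suppose that, for an integer $N\ge N_0$ and some $T\in(0,N]$,
\begin{equation}\label{e:fs}
\psi(N^p,T)\le N^{-p}.
\end{equation}
Then each $\mc L\in\mathfrak L$ with $\|\mc L-\mc L_0\|\le N^{-(d+1)p}$
has a unique stationary state $\pi$. For $f$ supported in a translate of
$\Lambda_k$ and $t\ge0$,
\[
\|\mc P_tf-\pi(f)\ind\|\le
CN^{d+1}(1+k)^d\exp\Big\{\frac k{2N}-\frac{\log N}{8T}\,t\Big\}\|f\| .
\]
\end{theorem}

Taking $T=N$, we see that a power law
$\psi(k,t)\le C_0(1+k)^at^{-b}$ with $b>(a+1)p$ already forces
exponential convergence of local observables, for $\mc L_0$ and for all
generators near it. For attractive spin systems an improvement of this
kind is due to Holley \cite{Ho}. We have not optimized the exponents.

The last statement shows that translation covariance of $\mc L_0$ is
needed. It is an elementary infinite volume counterpart of the
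instabilities found in \cite{Lin,MRSCT}.

\begin{proposition}\label{p:counter}
Let $d=1$, $q=2$, $R=1$, $J=3$. There is $\mc L_0\in\mathfrak L$ whose
semigroup satisfies, with $\tr$ the normalized trace,
\[
\big\|(\mc P^0_t-\tr(\cdot)\ind)|_{\mc A_X}\big\|_\cb\le 8|X|e^{-t}
\]
for every interval $X$ and $t\ge0$, and which is a limit in
$\mathfrak L$ of generators with more than one stationary state.
\end{proposition}

\section{Interacting layers: proofs}
\label{s:3}

Until the proof of Theorem~\ref{t:1} we work under the assumptions of
Theorem~\ref{t:2}. Constants $C$ depend only on $d,q,R,J$, and $N_0$ is
increased when needed. Set $\beta:=2eJ(4R+1)^d$ and
\begin{equation}\label{e:scales}
r:=\lceil 2R(2\beta+1)N\rceil,\qquad m:=N^{2d+4},\qquad n:=3N^2m^2 .
\end{equation}
Then $12RN\le r\le CN$ and $n+8r\le N^p$. Moreover
\begin{equation}\label{e:cone}
\beta t-\frac r{2R}\le-N\qquad\text{for }t\le2N .
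\end{equation}

\subsection{Finite speed of propagation}

We need the Lieb--Robinson bound \cite{NVZ} in a form that allows
arbitrary operations on the initial support, and we include its proof.

Let $\mc M=\sum_xL_x$ be a finite partial sum of a family in
$\mathfrak L$, acting in a finite volume $V$. Say that $L_x$ acts on the
set $X_x\subset(x+\Lambda_R)\cap V$. Let $\Sigma\subset V$, and let
$\mc B_0,\mc B_1,\dots$ be matrix algebras, describing ancillas. A
\emph{kicked evolution} of duration $t$ is a map
\[
\Gamma=G_l\,e^{s_l\mc M}\,G_{l-1}\cdots G_1\,e^{s_1\mc M}\,G_0,
\qquad s_i\ge0,\quad \textstyle\sum_is_i=t .
\]
Here each kick
$G_i\colon\mc A_\Sigma\otimes\mc B_i\to\mc A_\Sigma\otimes\mc B_{i+1}$
is unital and completely positive, and is extended by the identity on
$V\setminus\Sigma$.

\begin{lemma}\label{l:LR}
Let $f\in\mc A_\Sigma\otimes\mc B_0$.
\begin{enumerate}[(i)]
\item Let $\phi\colon V\to[0,\infty)$ vanish on $\Sigma$ and vary by at
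most $2R$ on each $X_x$. If $X\subset V$ and $\diam X\le2R$, then
\[
\|D_X\Gamma f\|\le2\exp\Big\{\beta t-\frac{\min_X\phi}{2R}\Big\}\|f\|.
\]
\item If $\Gamma'$ has the same kicks and times as $\Gamma$, and
generator $\mc M'=\sum_xL'_x$, then
\[
\|\Gamma f-\Gamma'f\|\le4t\sum_x\|L_x-L_x'\|_\cb\,
\min\big\{1,e^{\beta t-\dist(x,\Sigma)/2R}\big\}\,\|f\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_s$ be the observable at time $s\le t$. For $k\ge0$ let $a_k(s)$
be the maximum of $\|D_Xf_s\|$ over the sets $X$ with $\diam X\le2R$ and
$\min_X\phi>2R(k-1)$. Clearly $a_0\le2\|f\|$.

If $k\ge1$, such an $X$ is disjoint from $\Sigma$. Hence $D_Xf=0$, and
$D_X$ commutes with the kicks. It also commutes with each $L_x$ for
which $X_x\cap X=\emptyset$, and these terms generate contractions.
Since $L_x=L_xD_{X_x}$, variation of constants gives
\[
\|D_Xf_s\|\le2J\sum_{x\colon X_x\cap X\ne\emptyset}\int_0^s\|D_{X_x}f_u\|\,du .
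\]
The sum has at most $(4R+1)^d$ terms, and $\min_{X_x}\phi>2R(k-2)$ for
each of them. So $a_k(s)\le(\beta/e)\int_0^sa_{k-1}(u)\,du$, and
\[
a_k(t)\le2\|f\|\frac{(\beta t/e)^k}{k!}\le2\|f\|e^{\beta t-k}.
\]
The choice $k=\lceil\min_X\phi/2R\rceil$ proves (i).

By Duhamel's formula,
$\|\Gamma f-\Gamma'f\|\le\sum_x\int_0^t\|(L_x-L'_x)f_s\|\,ds$. In each
term we may replace $f_s$ by $D_{(x+\Lambda_R)\cap V}f_s$. Then (ii)
follows from (i) with $\phi=\dist(\cdot,\Sigma)$.
\end{proof}

Without kicks, both bounds pass to the infinite volume limit. By (ii)
and \eqref{e:cone}, if $\Sigma\subset\Lambda_{N^p}$ and $t\le2N$, then
\begin{equation}\label{e:loc}
L_x=L'_x\text{ whenever }\dist(x,\Sigma)<r
\quad\Longrightarrow\quad
\|\Gamma f-\Gamma'f\|\le e^{-N/2}\|f\| .
\end{equation}

\subsection{An area law for the dilated dynamics}

We write $S(A|B)=S(AB)-S(B)$ for the conditional von Neumann entropy,
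and $I(A:B)$, $I(A:B|F)$ for the mutual information and its conditional
version. Juxtaposition denotes the union of disjoint systems. We use
four standard facts about finite dimensional systems, see
\cite{LR,Wilde,Wi}.
\begin{enumerate}[(E1)]
\item Strong subadditivity: $S(A|BF)\le S(A|B)$, and equivalently
$S(A|B)+S(A|F)\ge0$.
\item $I(A:BF)\le I(A:B)+2\log\dim F$.
\item If two states satisfy $\|\rho-\rho'\|_1\le2\eta\le2$, their values
of $S(A|B)$ differ by at most $2\eta\log\dim A+2\sqrt\eta$.
\item Pinsker's inequality: if $\Theta$ is a uniform classical bit and
$A$ is in the state $\rho^\theta$ given $\Theta=\theta$, then
$\|\rho^0-\rho^1\|_1^2\le8I(\Theta:A)$.
\end{enumerate}

Inside the layer $\Pi$ consider the sets $W:=\Pi_n$ and
$U:=\Pi_{n+5r+R}$, and the generators
\[
\mc K_\inn:=\sum_{x\in\Pi_{n+3r}}L_x^0,\qquad
\mc K_\out:=\sum_{x\in\Pi_{n+5r}\setminus\Pi_{n+3r}}L_x^0 .
\]
They act on $\Sigma_\inn:=\Pi_{n+3r+R}$ and on
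$\Sigma_\out:=U\setminus\Pi_{n+3r-R}$, respectively. By \eqref{e:fs}
there is a state $\sigma$ on $\mc A_U$ with
\begin{equation}\label{e:sigma}
\big\|(\mc P_T^0-\sigma(\cdot)\ind)|_{\mc A_U}\big\|_\cb\le2N^{-p}.
\end{equation}

Fix an integer $K\ge1$ and put $h:=T/K$. Choose Stinespring isometries
$\mathsf V_\inn$ and $\mathsf V_\out$ for $e^{h\mc K_\inn}$ and
$e^{h\mc K_\out}$. They act on $\Sigma_\inn$ and $\Sigma_\out$, and each
adjoins a finite dimensional ancilla. Start from a purification
$\hat\sigma$ of $\sigma$ and apply
$\mathsf V_\inn,\mathsf V_\out,\mathsf V_\inn,\dots$, each $K$ times and
always with a new ancilla. The result is a pure state $\tau$ of $UEE'$.
Here $E$ collects the ancillas of $\mathsf V_\inn$, while $E'$ collects
those of $\mathsf V_\out$ together with the purifying system. The state
$\tau$ depends on $K$, but not on the perturbation.

\begin{lemma}\label{l:area}
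Uniformly in $K$, $\;S(W)_\tau+S(W|E)_\tau\le CNn^{\nu-1}$.
\end{lemma}

\begin{proof}
Let $O:=(U\setminus W)E'$ and $O':=\Sigma_\out E'$. Since $\tau$ is pure
on $WEO$, we have $S(W|E)=-S(W|O)$. So the quantity to be bounded is
$I(W:O)$. The system $O$ exceeds $O'$ by at most $Crn^{\nu-1}$ qudits.
By (E2) it suffices to prove $I(W:O')\le Cn^{\nu-1}$.

Let $f$ be an observable of $WO'$. Then $\tau(f)=\hat\sigma(\Gamma f)$,
where $\Gamma$ is a kicked evolution of duration $T$ with generator
$\mc K_\inn$, kicks $g\mapsto\mathsf V_\out^*g\mathsf V_\out$, and
$\Sigma=W\cup\Sigma_\out$. Obtain $\Gamma'$ by deleting the terms with
$n+r<|x|\le n+r+2R$. These are at distance at least $r$ from $\Sigma$,
so $\|\Gamma f-\Gamma'f\|\le e^{-N/2}\|f\|$ by \eqref{e:loc}.

The deletion disconnects $\Pi_{n+r+R}$ from the rest. Hence
$\Gamma'=e^{T\mc K}\otimes\Gamma''$, where
$\mc K=\sum_{x\in\Pi_{n+r}}L^0_x$ and $\Gamma''$ is unital and
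completely positive. On $\mc A_\Pi$ the semigroup $\mc P_t^0$ is
generated by the terms with $x\in\Pi$. By \eqref{e:loc} and
\eqref{e:sigma}, the restriction of $e^{T\mc K}$ to $\mc A_W$ is
therefore within $3N^{-p}$ of $\sigma(\cdot)\ind$ in the completely
bounded norm. It follows that $\tau_{WO'}$ is within $4N^{-p}$, in trace
norm, of the product of $\sigma|_{\mc A_W}$ and the state
$\hat\sigma\circ\Gamma''$ of $O'$. Applying (E3) to $S(W)$ and to
$S(W|O')$ gives
\[
I(W:O')\le CN^{-p}n^\nu+C\le Cn^{\nu-1}.\qedhere
\]
\end{proof}

\subsection{Erosion of the support}

We first place many points in $W$, each far from the convex hull of its
predecessors.

\begin{lemma}\label{l:geo}
Let $M:=m^{\nu+1}$. There are points $x_1,\dots,x_M\in\Pi_{n-r}$ and
linear forms $\xi_1,\dots,\xi_M$ on $\bb R^d$ such that
$|\xi_j(y)|\le3|y|$ for all $y$, and $\xi_j(x_i-x_j)\ge N^2$ whenever
$i<j$.
\end{lemma}

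\begin{proof}
For $\nu=1$ take $x_j=N^2(m^2+1-j)$ and $\xi_j(y)=y_1$. For $\nu=2$ take
the points
\[
x=N^2(mu,\;u^2+w),\qquad 1\le u\le m,\quad1\le w\le m^2,
\]
listed so that $w$ does not increase. Attach to $x$ the form
$\xi(y)=y_2-2uy_1/m$. If $x'$, with parameters $(u',w')$, precedes $x$,
then
\[
\xi(x'-x)=N^2\big[(u'-u)^2+w'-w\big]\ge N^2 .
\]
In both cases $|x_j|\le2N^2m^2\le n-r$.
\end{proof}

The blocks $B_j:=x_j+\Pi_r$ lie in $W$. They are disjoint, because
$|x_i-x_j|\ge N^2/3>2r$. Let $B_{M+1}$ be the rest of $W$, and put
\[
H_j:=\bigcup_{i<j}B_i,\qquad Y_j:=W\setminus(H_j\cup B_j),\qquad
c_j:=S(B_j|Y_j)_\tau+S(B_j|H_jE)_\tau .
\]
Each $c_j$ is nonnegative by (E1). The chain rule, applied in the two
opposite orders, gives
\[
\sum_{j=1}^{M+1}c_j=S(W)_\tau+S(W|E)_\tau .
\]
By Lemma~\ref{l:area} and $\nu\le2$, some $j\le M$ satisfies
\begin{equation}\label{e:cheap}
c_j\le\frac{CNn^{\nu-1}}{m^{\nu+1}}\le CN^{2\nu-1}m^{\nu-3}\le CN^{-2d-1}.
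\end{equation}
We fix an index $j$ for which \eqref{e:cheap} holds for infinitely many
$K$. It depends only on $\mc L_0$, $N$ and $T$. Set $H:=H_j-x_j$ and
$\xi:=\xi_j$. Then
\begin{equation}\label{e:H}
|H|\le(2n+1)^2,\qquad \xi(y)\ge N^2-3r\ge N^2/2\quad\text{for }y\in H .
\end{equation}

The next proposition is the key step. Note that $f$ may depend on every
site outside the finite set $z+H$.

\begin{proposition}\label{p:erode}
Let $\mc L\in\mathfrak L$ with $\|\mc L-\mc L_0\|\le N^{-(d+1)p}$. For
each $z\in\bb Z^d$ and $f\in\mc A_{(z+H)^c}$,
\[
\delta_z(\mc P_{2T}f)\le CN^{-d-1/2}\|f\| .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Reductions.}
Since $\mc L_0$ is translation covariant, all translates of $\mc L$
satisfy the assumption. We may thus take $z=x_j$, so that $z+H=H_j$. We
may also take $f$ local, and replace $\mc P_t$ by $e^{t\mc M}$, where
$\mc M$ is the sum of the $L_x$ over an arbitrarily large cube. Let $V$
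be a finite volume containing the supports of $\mc M$ and $f$. Replacing
$L_x$ by $L^0_x$ for $|x|\le n+7r$ changes $e^{2T\mc M}$ in norm by at
most
\[
2T\,|\Lambda_{n+7r}|\,N^{-(d+1)p}\le CN^{-d-1}.
\]
So we assume from now on that $L_x=L^0_x$ for $|x|\le n+7r$.

Let $\mu^0$ be a state on $\mc A_V$ and $\mu^1:=\mu^0\circ\bb E_{\{z\}}$.
Put $\rho^\theta:=\mu^\theta\circ e^{2T\mc M}$ for $\theta=0,1$. Then
\begin{equation}\label{e:dual}
\rho^0(g)-\rho^1(g)=\mu^0\big(D_{\{z\}}e^{2T\mc M}g\big),\qquad g\in\mc A_V .
\end{equation}
The norm of an operator is at most twice its numerical radius. It
therefore suffices to show, for every $\mu^0$, that the restrictions of
$\rho^0$ and $\rho^1$ to $V\setminus H_j$ are within $CN^{-d-1/2}$ in
trace norm. Let $\Theta$ be a uniform classical bit, and let $\rho$ be
the state of $\Theta V$ in which $V$ is in the state $\rho^\theta$ given
$\Theta=\theta$. Put $F:=V\setminus(H_j\cup B_j)$. By (E4) it is enough
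to prove
\begin{equation}\label{e:goal}
I(\Theta:B_jF)_\rho=I(\Theta:F)_\rho+I(\Theta:B_j|F)_\rho\le CN^{-2d-1}.
\end{equation}

\emph{Step 2. The term $I(\Theta:F)$.}
Define $\phi(y):=\max\{r+1-|y-z|,0\}$ for $y\in\Pi$, and $\phi(y):=0$
otherwise. This function vanishes outside $B_j$. Each term of $\mc M$
that acts on $B_j$ is unperturbed, hence acts within $\Pi$. So
Lemma~\ref{l:LR}(i) applies with $\Sigma=V\setminus B_j$. Together with
\eqref{e:cone} and \eqref{e:dual}, it gives
$\|\rho_F^0-\rho^1_F\|_1\le2e^{-N}$. By (E3), applied to $S(\Theta|F)$,
we get $I(\Theta:F)_\rho\le Ce^{-N/2}$.

\emph{Step 3. Comparison with $\tau$.}
Take $K$ for which \eqref{e:cheap} holds, and write
$\mc M=\mc K_\inn+\mc M'$. Start from $\mu^\theta\circ e^{T\mc M}$ and
apply alternately, $K$ times each, the isometry $\mathsf V_\inn$ and the
evolution $e^{h\mc M'}$. This produces a state $\rho^{\theta,K}$ of
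$VE$. By the Lie--Trotter formula its restriction to $V$ converges to
$\rho^\theta$ as $K\to\infty$. We claim that
\begin{equation}\label{e:univ}
\|\rho^{\theta,K}_{WE}-\tau_{WE}\|_1\le3N^{-p},\qquad\theta=0,1 .
\end{equation}

Let $g$ be an observable of $WE$. Then
$\rho^{\theta,K}(g)=\mu^\theta(e^{T\mc M}\Gamma g)$, where $\Gamma$ is a
kicked evolution of duration $T$ with generator $\mc M'$, kicks given by
$\mathsf V_\inn$, and $\Sigma=\Sigma_\inn$. Obtain $\Gamma'$ by deleting
the terms with $|x|>n+5r$. By \eqref{e:loc},
$\|\Gamma g-\Gamma'g\|\le e^{-N/2}\|g\|$. The generator of $\Gamma'$ is
$\mc K_\out$ plus unperturbed terms in the other layers, and the latter
annihilate the observables of $\Pi E$. Hence $\Gamma'g\in\mc A_U$ and
$\sigma(\Gamma'g)=\tau(g)$. Finally, $\mc M$ agrees with $\mc L_0$
within distance $r$ of $U$. By \eqref{e:loc} and \eqref{e:sigma},
\[
\|e^{T\mc M}\Gamma'g-\sigma(\Gamma'g)\ind\|\le(2N^{-p}+e^{-N/2})\|g\| .
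\]
This proves \eqref{e:univ}.

\emph{Step 4. The term $I(\Theta:B_j|F)$.}
Let $\rho^K$ be the state of $\Theta VE$ built from $\rho^{0,K}$ and
$\rho^{1,K}$. We have $Y_j\subset F$, and the systems $B_j$, $F\Theta$
and $H_jE$ are disjoint. The two forms of (E1) give, in the state
$\rho^K$,
\[
I(\Theta:B_j|F)=S(B_j|F)-S(B_j|F\Theta)\le S(B_j|Y_j)+S(B_j|H_jE).
\]
The right-hand side depends only on $\rho^K_{WE}$. By \eqref{e:univ} and
(E3) it is at most
\[
c_j+CN^{-p}r^\nu+CN^{-p/2}\le CN^{-2d-1}.
\]
The left-hand side is a continuous function of $\rho^K_{\Theta V}$.
Letting $K\to\infty$ along the values for which \eqref{e:cheap} holds,
we obtain $I(\Theta:B_j|F)_\rho\le CN^{-2d-1}$. With Step 2 this proves
\eqref{e:goal}.
\end{proof}

\subsection{Perturbative criterion for ergodicity}

We now turn Proposition~\ref{p:erode} into a linear inequality for the
oscillations.

\begin{lemma}\label{l:kernel}
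There is $\kappa\colon\bb Z^d\to[0,\infty)$ such that, for $\mc L$ as in
Proposition~\ref{p:erode}, $g\in\mc A$ and $z\in\bb Z^d$,
\begin{equation}\label{e:kernel}
\delta_z(\mc P_{2T}g)\le\sum_y\kappa(y)\,\delta_{z+y}(g),
\qquad\text{and}\qquad
\sum_y\kappa(y)\,e^{-\xi(y)/r}\le N^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
By translation we may take $z=0$. Put $g':=\bb E_Hg$. Then
$\delta_y(g')\le\delta_y(g)$ for all $y$, and
\[
g=D_Hg+D_{\Lambda_r}g'
+\sum_{k\ge r}\big(\bb E_{\Lambda_k}-\bb E_{\Lambda_{k+1}}\big)g'
+\tr(g)\ind ,
\]
where $\tr$ is the normalized trace and the series converges in norm.
We apply $D_{\{0\}}\mc P_{2T}$ to each term and use \eqref{e:tel}.

The first term contributes at most $2\sum_{y\in H}\delta_y(g)$. The
second belongs to $\mc A_{H^c}$, so by Proposition~\ref{p:erode} it
contributes at most $CN^{-d-1/2}\sum_{|y|\le r}\delta_y(g)$. The $k$-th
term of the series belongs to $\mc A_{\Lambda_k^c}$ and has norm at most
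$\sum_{|y|=k+1}\delta_y(g)$; to it we apply Lemma~\ref{l:LR}(i) and
\eqref{e:cone}. The last term does not contribute. This gives the first
inequality with
\[
\kappa(y):=2\cdot\ind_{\{y\in H\}}+CN^{-d-1/2}\,\ind_{\{|y|\le r\}}
+2e^{-N-(|y|-r)/2R}\,\ind_{\{|y|>r\}} .
\]
By \eqref{e:H}, $|\xi(y)|\le3|y|$ and $3/r\le1/(4R)$, the weighted sum is
at most
\[
2(2n+1)^2e^{-N^2/2r}+CN^{-d-1/2}r^d+Cr^{d}e^{-N}\le CN^{-1/2}.
\]
This is less than $N^{-1/3}$ for $N\ge N_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
By translation we may take $f\in\mc A_{\Lambda_k}$, with $\|f\|=1$. Then
$\delta_y(f)\le2e^{3k/r}e^{-\xi(y)/r}$ for every $y$. Since $\xi$ is
linear, iterating \eqref{e:kernel} $l$ times gives
\[
\delta_z(\mc P_{2Tl}f)\le2N^{-l/3}e^{3k/r}e^{-\xi(z)/r}.
\]
For $|z|\le k+lr$ this is at most $2(e^3N^{-1/3})^le^{6k/r}$. For
$|z|>k+lr$, Lemma~\ref{l:LR}(i) and \eqref{e:cone} give
\[
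\delta_z(\mc P_{2Tl}f)\le2e^{-lN}e^{-(|z|-k-lr)/2R}.
\]
We sum over $z$ and use $1+k+lr\le CN(1+k)2^l$ and $6/r\le1/(2N)$. For
$N\ge N_0$ we obtain
\begin{align*}
\vertiii{\mc P_{2Tl}f}
&\le C(1+k+lr)^d\big[(e^3N^{-1/3})^le^{6k/r}+e^{-lN}\big]\\
&\le CN^d(1+k)^de^{k/2N}N^{-l/4}.
\end{align*}

Let $\pi$ be any stationary state and $l:=\lfloor t/2T\rfloor$. Since
$\mc P_s$ is a unital contraction,
\[
\|\mc P_tf-\pi(f)\ind\|\le2\osc(\mc P_tf)\le2\osc(\mc P_{2Tl}f)
\le2\vertiii{\mc P_{2Tl}f}.
\]
As $N^{-l/4}\le N^{1/4}N^{-t/8T}$, this is the stated bound. It
determines $\pi$ on local observables, so $\pi$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Constants may now depend also on $C_0,a,\gamma$. Set
\[
N:=\lfloor\epsilon^{-\alpha}\rfloor,\qquad T:=\frac{(a+2)p}{\gamma}\log N .
\]
If $\epsilon_0$ is small, then $N\ge N_0$, $T\le N$, and \eqref{e:hyp}
implies \eqref{e:fs}. Moreover $\epsilon\le N^{-(d+1)p}$. So
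Theorem~\ref{t:2} applies and gives (i).

We have $1/(2N)\le\epsilon^\alpha$ and $\log N/(8T)=2\gamma'$. Hence
Theorem~\ref{t:2} also gives (ii) for
$t\ge t_*:=(d+1)\log N/\gamma'$. Now let $t\le t_*$ and $\|f\|=1$. A
translate of $\Lambda_k$ meets $(2k+1)^{d-\nu}$ layers, which evolve
independently under $\mc P^0_t$. Therefore
\[
\osc(\mc P_t^0f)\le(2k+1)^{d-\nu}\psi(k,t)\le C(1+k)^{a+d}e^{-\gamma't}.
\]
By Lemma~\ref{l:LR}(ii),
\[
\|\mc P_tf-\mc P^0_tf\|\le C\epsilon t(1+k+t)^d
\le C(1+k)^dN^{-d-1}\le C(1+k)^de^{-\gamma't}.
\]
Since $\|\mc P_tf-\pi(f)\ind\|\le2\osc(\mc P_tf)$, this completes (ii).

For (iii) let $\|f_1\|=\|f_2\|=1$ and $b:=\dist(X_1,X_2)$. We may assume
$b>2R$. Let $\mc P'_t$ be generated by the terms $L_x$ with
$\dist(x,X_1\cup X_2)<b/2-R$. These form two groups with disjoint
supports, so $\mc P'_t(f_1f_2)=(\mc P'_tf_1)(\mc P'_tf_2)$. Take
$t:=b/(8R\beta)$. By Lemma~\ref{l:LR}(ii), for each
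$g\in\{f_1,f_2,f_1f_2\}$,
\[
\|\mc P_tg-\mc P'_tg\|\le C(1+k)^de^{-b/16R}.
\]
By stationarity, $\pi(f_1f_2)$ is thus within $C(1+k)^de^{-b/16R}$ of
$\pi\big((\mc P_tf_1)(\mc P_tf_2)\big)$. Applying (ii) to $f_1$ and to
$f_2$ gives (iii), with $\zeta=\min\{1/(16R),\gamma'/(8R\beta)\}$.
\end{proof}

\begin{remark}\label{r:three}
The restriction $\nu\le2$ enters only in \eqref{e:cheap}. With
paraboloids in place of parabolas, Lemma~\ref{l:geo} gives $m^{\nu+1}$
points in any dimension, while the area is of order $m^{2\nu-2}$ up to
powers of $N$. The ratio $m^{\nu-3}$ is no longer small when $\nu\ge3$.
\end{remark}

\section{Interacting layers: examples}
\label{s:4}

\subsection{Pair flips}
\label{s:pair}

Let $d=1$ and $q=2$, and let $\mathsf X_x,\mathsf Z_x$ be the Pauli
matrices at $x$. For a product $u$ of Pauli matrices put
$\mc E[u]f:=(f+ufu)/2$. These maps are commuting projections, and
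$\|\mc E[u]-\id\|_\cb\le1$. Consider
\begin{equation}\label{e:pair}
L^0_x=\big(\mc E[\mathsf Z_x]-\id\big)
+\big(\mc E[\mathsf X_x\mathsf X_{x+1}]-\id\big).
\end{equation}
Attach an independent Poisson clock of rate one to each projection. Then
$\mc P^0_t$ is the expected product of the projections whose clocks have
rung by time $t$. If all the $2|X|+1$ clocks that touch an interval $X$
have rung, this product acts on $\mc A_X$ as the average over the full
Pauli group, that is, as $\tr(\cdot)\ind$. So \eqref{e:hyp} holds with
$a=\gamma=1$, and Theorem~\ref{t:1} applies to every small finite range
perturbation of \eqref{e:pair}.

On the other hand, this dynamics never contracts the oscillation
seminorm:
\begin{equation}\label{e:nocon}
\sup_{f\text{ local, non-scalar}}
\frac{\vertiii{\mc P^0_tf}}{\vertiii f}\ge1\qquad\text{for every }t\ge0 .
\end{equation}
To see this, let $\chi_i:=\prod_{|x|\le k+i}\mathsf Z_x$ and
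$f:=\operatorname{sign}(\chi_1+\dots+\chi_w)$ with $w$ odd. Since $f$ is
diagonal, $\delta_x(f)\le1$, and so $\vertiii f\le2k+2w+1$. For
$|x|\le k$, conjugation by $\mathsf X_x$ changes the sign of $f$ and of
$\mc P_t^0f$. Hence $\vertiii{\mc P_t^0f}\ge(2k+1)\|\mc P^0_tf\|$.
Starting from the configuration $\mathsf Z\equiv1$, the $\chi_i$ at time
$t$ are independent signs with mean $e^{-2t}$. Thus $\|\mc P_t^0f\|\to1$
as $w\to\infty$, uniformly in $k$. Letting $k\to\infty$ and then
$w\to\infty$ gives \eqref{e:nocon}.

In particular no estimate of the form
$\vertiii{\mc P^0_tf}\le Ce^{-ct}\vertiii f$ with $c>0$, as in
\cite{BDPP}, holds for \eqref{e:pair}.

\subsection{Failure without translation covariance}

\begin{proof}[Proof of Proposition~\ref{p:counter}]
Partition $\bb Z$ into finite intervals $I_j$ of unbounded length. For
$x\in I_j$ set
\[
L_x^0=\big(\mc E[\mathsf Z_x]-\id\big)
+\ind_{\{x+1\in I_j\}}\big(\mc E[\mathsf X_x\mathsf X_{x+1}]-\id\big)
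+\frac1{|I_j|}\big(\mc E[\mathsf X_x]-\id\big).
\]
Represent $\mc P^0_t$ by Poisson clocks as above, and let $X$ be an
interval. Consider the event that all clocks of the first two kinds that
touch $X$ have rung, and that in each $I_j\subset X$ at least one clock
of the third kind has rung. Its complement has probability at most
$(3|X|+1)e^{-t}$.

If $I_j$ meets $X$ without being contained in it, some pair in $I_j$ has
exactly one site in $X$, and acts on $\mc A_X$ as a single flip. So on
the event above we again average over the full Pauli group of $X$. This
gives the bound $2(3|X|+1)e^{-t}\le8|X|e^{-t}$.

Now delete the third term for all $x$ in one interval $I_j$. This moves
the generator by at most $1/|I_j|$. The new generator is symmetric with
respect to the trace and annihilates
$\chi:=\prod_{x\in I_j}\mathsf Z_x$. Hence both states
$f\mapsto\tr((\ind\pm\chi)f)$ are stationary.
\end{proof}

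\subsection{Classical particle systems and their quantum perturbations}
\label{s:cl}

A particle system on $\{1,\dots,q\}^{\bb Z^d}$ with bounded rates and
finite range has a generator of the form $c\sum_x(Q_x-\id)$. Here $c>0$
and $Q_x$ is a Markov kernel on the configurations in $x+\Lambda_R$.
Identify functions of the configuration with diagonal operators, and let
$\Delta_X$ delete the matrix elements that are off-diagonal in $X$. The
family
\begin{equation}\label{e:ext}
L_x:=c\,(Q_x\Delta_{x+\Lambda_R}-\id)
\end{equation}
belongs to $\mathfrak L$ if $J\ge2c$, and its semigroup extends the
classical one. If the kernels change by $\epsilon$ as operators in the
supremum norm, the family changes by at most $c\epsilon$.

\begin{corollary}\label{c:cl}
Let $d\le2$, and let the kernels $Q_x$ be translation covariant. Suppose
that, for any two initial configurations, the laws at time $t$ of the
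spins in $\Lambda_k$ are within $C_0(1+k)^ae^{-\gamma t}$ in total
variation. Then \eqref{e:ext} satisfies \eqref{e:hyp} with $\nu=d$ and
possibly different constants. In particular, every particle system with
kernels uniformly close enough to the $Q_x$ has a unique invariant
measure, to which local functions converge exponentially fast, uniformly
in the initial configuration.
\end{corollary}

\begin{proof}
Let $\mc B$ be a matrix algebra, and let
$f\in\mc A_{\Lambda_k}\otimes\mc B$ with $\|f\|=1$. In finite volume the
semigroup applies the maps $Q_x\Delta_{x+\Lambda_R}$ at the rings of
Poisson clocks of rate $c$. Such a map makes the observable diagonal at
$x$, and preserves diagonality at every site. Therefore, with
$\Delta:=\Delta_{\bb Z^d}$,
\[
\|\mc P_sf-\Delta\mc P_sf\|\le2|\Lambda_k|e^{-cs}.
\]
Put $k':=k+\lceil2R(\beta+1)s\rceil$ and
$g:=\bb E_{\Lambda_{k'}^c}\Delta\mc P_sf$. By Lemma~\ref{l:LR}(i) and
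\eqref{e:tel},
\[
\|\Delta\mc P_sf-g\|\le C(1+k')^de^{-s}.
\]
Now $g$ is a $\mc B$-valued function of the spins in $\Lambda_{k'}$,
bounded by one. Let $\lambda$ be the law at time $s$ from a fixed
configuration. By assumption,
$\|\mc P_sg-\lambda(g)\|\le C(1+k')^ae^{-\gamma s}$. The map
$f\mapsto\lambda(g)$ is a state on $\mc A_{\Lambda_k}$ tensored with the
identity of $\mc B$. So $\psi(k,2s)$ is at most the sum of the three
errors, which proves \eqref{e:hyp}. The last assertion is
Theorem~\ref{t:1} restricted to diagonal observables.
\end{proof}

Neither attractivity, as in \cite{CD,Ho}, nor positive rates, as in
\cite{Be}, are assumed here. The corollary also allows quantum
perturbations of classical dynamics. Consider the Glauber dynamics of
the ferromagnetic Ising model on $\bb Z^2$, at any temperature above the
critical one or in any non-zero field. The magnetization converges
exponentially fast, uniformly in the initial configuration
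\cite{CD,MO}. By the monotone coupling, the assumption of
Corollary~\ref{c:cl} holds with $a=2$. Hence the extension
\eqref{e:ext} keeps a unique, exponentially attracting stationary state
when a weak transverse field, or any weak finite range Hamiltonian, is
added. The same holds for a stack of such planes in $\bb Z^d$ with weak
Hamiltonian or dissipative couplings between the planes.

\end{document}
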